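\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\A}{\mathbb A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\K}{\mathcal K}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\gen}{\operatorname{gen}}
\newcommand{\sz}[1]{\|#1\|}

\title{Algebraic counting series and universality of\\ unambiguous register pushdown automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that universality of unambiguous register pushdown automata is decidable over every homogeneous data domain with free amalgamation whose finite substructures can be recognised. Examples are the random graph, the Henson graphs, and their analogues for hypergraphs of any arity. Guessing is allowed. We also decide inclusion in an unambiguous automaton whenever one of the two automata has no stack. For the usual domains the complexity is \textsf{EXPSPACE}, and \textsf{PSPACE} for a fixed number of registers.

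The proof is a Chomsky--Sch\"utzenberger theorem for data languages. By M\"obius inversion we attach to every data language a power series in three variables. This series changes under every strict inclusion of languages, and it is algebraic for unambiguous context-free data languages. The same expansion reduces equivalence of unambiguous register pushdown automata to multiplicity equivalence of ordinary context-free grammars.
\end{abstract}

\section{Introduction}

\paragraph{Register automata.}
A register automaton reads words over an infinite data domain $\A$ and remembers boundedly many data values, called \emph{atoms} \cite{KF}. Adding a stack that can also hold atoms gives \emph{register pushdown automata} \cite{CK,MRT,CL}, a model of recursive programs that pass names around. Their emptiness problem is decidable over many homogeneous domains \cite{CL}. Universality is undecidable, and either the stack or the registers \cite{NSV} alone suffice to make it so.

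\paragraph{Unambiguity and the counting approach.}
An automaton is unambiguous if no word has two accepting runs. Over a finite alphabet, this means that words can be counted by counting runs. The counting series of an unambiguous context-free language is therefore algebraic \cite{CS}, and universality becomes an identity between algebraic series, which is decidable \cite{SS}. Clemente \cite{Cle} obtained a \textsf{PSPACE} bound in this way; see \cite{BCNSW} for finer bounds. Counting does not settle equivalence of two unambiguous grammars. That problem is open, as is the more general \emph{multiplicity equivalence} problem, which asks whether two grammars give each word the same number of derivations.

\paragraph{Unambiguous register automata.}
Over equality atoms, Mottet and Quaas \cite{MQ} proved that universality of unambiguous register automata is decidable. Barloy and Clemente \cite{BC} gave a \textsf{2-EXPTIME} algorithm by counting orbits of runs according to their length and their number of distinct atoms. They left open whether counting extends to guessing, to other domains such as the random graph, and to pushdown automata.

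Later work has concentrated on automata without a stack. The bound was lowered to \textsf{EXPSPACE} in \cite{CMQ}. Boja\'nczyk, Fijalkow, Klin and Moerman \cite{BFKM} reached \textsf{EXPTIME}, with guessing and also for ordered atoms, by bounding chains of equivariant vector spaces. Yang, Boja\'nczyk and Klin \cite{YBK} bounded such chains for further domains, including those with free amalgamation and relations of arity at most two. Chain arguments use the fact that a letter acts linearly on an orbit-finite set of states, which is no longer true with a stack. Counting orbits also runs into a difficulty: over the random graph, words of length $n$ have $2^{\Theta(n^2)}$ orbits, too many for an algebraic series or for the recurrences of \cite{BC}.

\paragraph{Our contributions.}
We extend counting to guessing, richer domains and a stack, all at once. A \emph{free domain} is the Fra\"iss\'e limit of a decidable class $\K$ of finite relational structures with free amalgamation (Sec.~\ref{sec:series}). There is no restriction on the arities.

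\begin{theorem}\label{thm:main}
Fix a free domain. The inclusion $L(A)\subseteq L(B)$ is decidable for register pushdown automata $A,B$ with guessing, provided that $B$ is unambiguous and at least one of $A,B$ has no stack. In particular, one can decide whether an unambiguous register pushdown automaton is universal, and whether it is equivalent to a given unambiguous register automaton.

If membership in $\K$ is decidable in exponential time, then these problems are in \textsf{EXPSPACE}, and in \textsf{PSPACE} for a fixed number of registers.
\end{theorem}

Neither proviso can be dropped: universality of ambiguous automata is undecidable, and so is inclusion between deterministic pushdown automata. Theorem~\ref{thm:main} follows from a structural result.

\begin{theorem}\label{thm:series}
Fix a free domain. To every equivariant data language $L$ one can assign a series $\Phi_L\in\Z[t,y][[z]]$ with the following properties.
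\begin{enumerate}
\item If $L\subsetneq L'$, then $\Phi_L\ne\Phi_{L'}$.
\item If $L$ is recognised by an unambiguous register pushdown automaton, then $\Phi_L$ is algebraic. Up to its constant term, it is a component of the solution of a proper quadratic system that can be computed from the automaton.
\end{enumerate}
\end{theorem}

The idea is to write the indicator function of $L$ as a signed sum of positive conditions such as ``these positions are equal and those are adjacent'', and to count the conditions instead of the words. A weakest condition that occurs in the sum has a positive coefficient, which gives the first property. The conditions that occur are tree-like along derivations, which gives the second.

We do not decide equivalence of two unambiguous pushdown automata, but we show that data adds no further obstacle.

\begin{theorem}\label{thm:equiv}
Over every free domain, equivalence of unambiguous register pushdown automata reduces to multiplicity equivalence of context-free grammars over a finite alphabet.
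\end{theorem}

The expansion is inspired by the homomorphism basis for graph parameters, due to Lov\'asz \cite{Lov} and linked to treewidth by Curticapean, Dell and Marx \cite{CDM}. Its alternating sums are relatives of the ``cogs'' of \cite{BFKM,YBK}. The reduction in Lemma~\ref{lem:reduction} adapts those of \cite{BC,Cle}, and the use of real arithmetic in Sec.~\ref{sec:complexity} follows \cite{Cle}.

Sec.~\ref{sec:series} defines the series and Sec.~\ref{sec:automata} the automata. Sec.~\ref{sec:algebraic} proves algebraicity, Sec.~\ref{sec:complexity} proves Theorem~\ref{thm:main}, and Sec.~\ref{sec:equiv} proves Theorem~\ref{thm:equiv}. Sec.~\ref{sec:conclusions} extends decidability to some domains that are not free, such as bounded integer metric spaces, and says what remains open.

\paragraph{Notation.}
A \emph{fact} of a structure is a tuple in one of its relations. Substructures are induced. \emph{Equivariant} means invariant under the automorphisms of $\A$. We write $[\varphi]$ for $1$ if $\varphi$ holds and for $0$ otherwise.

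\section{Counting series of data languages}\label{sec:series}

Fix a finite relational signature with positive arities. Let $\K$ be a decidable class of finite structures that has a nonempty member and is closed under isomorphism and substructures. We assume \emph{free amalgamation}: if $B$ is the union of two substructures that belong to $\K$, and each fact of $B$ lies in one of them, then $B\in\K$. The \emph{free domain} $\A$ is the Fra\"iss\'e limit of $\K$, that is, the countable homogeneous structure whose finite substructures are the members of $\K$ \cite{Mac}. Finite sets, graphs, triangle-free graphs and $3$-uniform hypergraphs are examples of such classes. We use three properties.

\begin{itemize}
\item[(F1)] For a finite set $V$ of variables, an orbit of $\A^V$ is given by an equivalence $\sim$ on $V$ and a structure $B\in\K$ on $V/{\sim}$. This is homogeneity.
\item[(F2)] If $C\subseteq\A$ is finite and $b\notin C$, then $b$ has infinitely many images under the automorphisms that fix $C$ pointwise. To see this, freely amalgamate many copies of $C\cup\{b\}$ over $C$.
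\item[(F3)] Let $G$ be a graph on the elements of a finite structure $B$. If each fact of $B$ lies in a clique of $G$, and each clique induces a member of $\K$, then $B\in\K$. Indeed, if $u,v$ are distinct and non-adjacent, then $B$ is a free amalgam of $B-u$ and $B-v$, and induction applies.
\end{itemize}

A \emph{pattern} on $V$ is a triple $P=(\sim,B,G)$, where $(\sim,B)$ is an orbit of $\A^V$ and $G$ is a simple graph on $V/{\sim}$ such that each fact of $B$ lies in a clique of $G$. The classes of $\sim$ are the \emph{blocks} of $P$, and the edges of $G$ are its \emph{links}. The \emph{size} of $P$ is the monomial
\[
\sz P=t^{\text{number of blocks}}\;y^{\text{number of links}}.
\]
For $U\subseteq V$, the restriction $P|U$ is the pattern induced on the blocks that meet $U$.

We write $P\le P'$ if ${\sim}\subseteq{\sim'}$ and the resulting map on blocks sends links to links and is an isomorphism of substructures on every clique of $G$. This is a partial order, and restriction is monotone. Two comparable patterns with the same blocks and links are equal. Hence
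\begin{equation}\label{eq:strict}
P<P'\quad\Longrightarrow\quad P\text{ has more blocks than }P',\text{ or as many blocks and fewer links.}
\end{equation}

An equivariant function $g:\A^V\to\Z$ is a function on orbits. We regard it as a function on patterns that ignores the links. Since the patterns on $V$ form a finite poset, there are unique integers $c_g(Q)$ such that
\begin{equation}\label{eq:mobius}
g(P)=\sum_{Q\le P}c_g(Q)\qquad\text{for all patterns }P.
\end{equation}
The \emph{volume} of $g$ is the polynomial $\vol(g)=\sum_Q c_g(Q)\,\sz Q$. It depends linearly on $g$.

\begin{example}\label{ex:vol}
Over equality atoms, $c_g$ is supported on patterns without links, and $\vol(g)$ is the sum of $g$ over all tuples from a set of $t$ atoms. So if $g$ is the indicator of a set with $N_k$ orbits having $k$ distinct atoms, then $\vol(g)=\sum_kN_k\,t(t-1)\cdots(t-k+1)$. The numbers $N_k$ are the quantities counted in \cite{BC}.

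Over the random graph, the condition $E(a,b)\wedge E(b,c)$ has volume $t^3y^2$. Adding $a\neq c$ gives $t^3y^2-t^2y$. The second term has only one link, because identifying $a$ with $c$ merges the two.
\end{example}

Order the monomials $t^iy^j$ by preferring larger $i$, and then smaller $j$. Call a nonzero polynomial \emph{positive} if its most preferred monomial has a positive coefficient. A sum of positive polynomials is positive.

\begin{lemma}\label{lem:positive}
If $g\ge0$ and $g\ne0$, then $\vol(g)$ is positive.
\end{lemma}
\begin{proof}
Consider the most preferred size of a pattern on which $c_g$ is nonzero, and let $P$ be any pattern of that size with $c_g(P)\ne0$. By \eqref{eq:strict}, $c_g$ vanishes strictly below $P$. So $c_g(P)=g(P)\geq 0$ by \eqref{eq:mobius}, and thus $c_g(P)>0$.
\end{proof}

The next lemma will take care of guessing. For $W\subseteq V$, say that a pattern on $V$ is \emph{covered} if all its blocks meet $W$.

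\begin{lemma}\label{lem:hidden}
Let $F:\A^V\to\Z$ be equivariant, and suppose that $F(\bar a)=0$ unless every atom of $\bar a$ occurs in $\bar a|W$. Define $f:\A^W\to\Z$ by summing $F$ over all extensions to $V$. Then
\[
c_f(Q_0)=\sum_{Q\text{ covered},\ Q|W=Q_0}c_F(Q),\qquad\text{and}\qquad\vol(f)=\vol(F).
\]
\end{lemma}
\begin{proof}
The uncovered patterns form a downward closed set on which $F$ vanishes, so $c_F$ vanishes there too. Let $P_0$ be a pattern on $W$. The covered patterns $P$ with $P|W=P_0$ correspond to the maps from $V\setminus W$ to the blocks of $P_0$, so $f(P_0)$ is the sum of $F(P)$ over these $P$. A covered $Q$ lies below exactly one such $P$ if $Q|W\le P_0$, and below none otherwise. Therefore $f(P_0)=\sum_{Q\text{ covered}}c_F(Q)\,[\,Q|W\le P_0\,]$, which gives the first claim. The second follows because $\sz Q=\sz{Q|W}$ for covered $Q$.
\end{proof}

A \emph{register set} is a set $\biguplus_{p}\{p\}\times\A^{d_p}$, where $p$ ranges over finitely many \emph{names}. Its elements have $d_p$ \emph{registers}. Alphabets are register sets; the usual case is $\Sigma\times\A$ with $\Sigma$ finite.

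Let $L$ be an equivariant language. For a sequence $\bar\sigma$ of letter names, let $L_{\bar\sigma}$ be the indicator function of the tuples of atoms that complete $\bar\sigma$ to a word of $L$. The \emph{counting series} of $L$ is
\[
\Phi_L=\sum_{\bar\sigma}\vol(L_{\bar\sigma})\,z^{|\bar\sigma|}.
\]

\begin{proof}[Proof of Theorem~\ref{thm:series}, point 1]
By linearity, $\Phi_{L'}-\Phi_L=\Phi_{L'\setminus L}$. If $L'\setminus L$ has a word of length $n$, then the coefficient of $z^n$ in this series is positive by Lemma~\ref{lem:positive}.
\end{proof}

\section{Unambiguous register pushdown automata}\label{sec:automata}

A \emph{register pushdown automaton} has register sets $\mathsf Q$ of states, $\Gamma$ of stack symbols and $\Omega$ of letters. It has an initial state and an initial stack symbol, both without registers, and an equivariant set of transitions
\[
\Delta\subseteq \mathsf Q\times\Gamma\times(\Omega\cup\{\varepsilon\})\times \mathsf Q\times\Gamma^{\le2},
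\]
given by quantifier-free formulas. A transition reads a letter or nothing, changes the state and replaces the top stack symbol. It may \emph{guess}, that is, store atoms that have not been read. A run is a sequence of transitions from the initial configuration, and it accepts if it empties the stack. The automaton is \emph{unambiguous} if each word labels at most one accepting run. We write $d$ for the largest number of registers in a state, stack symbol or letter.

A \emph{register automaton} has no stack and no $\varepsilon$-transitions, and accepts by an equivariant set of final states. It is simulated, with the same number of accepting runs, by a pushdown automaton that pops its only stack symbol in a final state. Undefined registers, as in \cite{BC}, can be recorded in the names at a cost of $2^d$, which does not affect our bounds.

\begin{example}\label{ex:dyck}
Over the random graph, let each letter be an opening or a closing bracket carrying one atom. Let $L$ consist of the nonempty balanced words in which matching brackets carry adjacent atoms. It is recognised unambiguously by pushing the atom of each opening bracket. A balanced sequence of $2n$ brackets contributes the volume $t^{2n}y^n$, so
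\[
\Phi_L=t^2yz^2\,(1+\Phi_L)^2 .
\]
\end{example}

\medskip\noindent\textsc{Inclusion problem.}\\
\textbf{Input:} Automata $A,B$ over the same alphabet, with $B$ unambiguous and at least one of them a register automaton.\\
\textbf{Output:} Does $L(A)\subseteq L(B)$ hold?
\medskip

We first reduce this to comparing two languages, one of which is known to contain the other. Then we pass to grammars. The proofs of both steps are in Appendix~\ref{app:automata}.

\begin{lemma}\label{lem:reduction}
From an instance $A,B$ one can construct in polynomial time unambiguous register pushdown automata $C,C'$ with $O(d)$ registers such that $L(C')\subseteq L(C)$, with equality if and only if $L(A)\subseteq L(B)$.
\end{lemma}

A \emph{register grammar} has a register set $N$ of nonterminals, a start symbol without registers, and an equivariant set of productions $X\to X_1X_2$ and $X\to\omega$, where $X,X_1,X_2\in N$ and $\omega\in\Omega$. Derivation trees are labelled by elements of $N$, atoms included. The grammar is \emph{unambiguous} if each word has at most one derivation tree.

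All time bounds below assume that membership in $\K$ is decidable in exponential time. Without this assumption the constructions remain effective.

\begin{lemma}\label{lem:grammar}
From an unambiguous register pushdown automaton $A$ one can decide whether $\varepsilon\in L(A)$, and compute an unambiguous register grammar for $L(A)\setminus\{\varepsilon\}$ with $O(d)$ registers, in time $\mathrm{poly}(|A|)\cdot2^{\mathrm{poly}(d)}$.
\end{lemma}

\section{Algebraicity for unambiguous register grammars}\label{sec:algebraic}

Fix an unambiguous register grammar with language $L$. A \emph{skeleton} $T$ is a derivation tree from the start symbol with its atoms left unspecified. It is a full binary tree with a nonterminal name at each node and, in addition, a letter name at each leaf. Let $|T|$ be its number of leaves.

For each node $v$, introduce a set $I_v$ of fresh variables for the registers of its nonterminal. At the root $I_v=\emptyset$. Introduce also variables for the registers of the letters; they form a set $W$. Let $V$ be the set of all these variables. The \emph{bag} $U_v$ consists of $I_v$ together with the sets $I_u$ of the children of $v$, or with the variables of the letter if $v$ is a leaf. Thus the bags in the subtree of $v$ share only the variables $I_v$ with the other bags.

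Let $g_v:\A^{U_v}\to\{0,1\}$ be the indicator of the valuations that give a production at $v$, and put $F_T=\prod_vg_v$. Then $F_T$ is the indicator of the derivations with skeleton $T$.

Every atom in a derivation of a word $w$ occurs in $w$. Otherwise (F2), applied to the atoms of $w$, would give infinitely many derivations of $w$. So Lemma~\ref{lem:hidden} applies to $F_T$, and by unambiguity
\begin{equation}\label{eq:skeletons}
\Phi_L=\sum_T\vol(F_T)\,z^{|T|}.
\end{equation}
As Example~\ref{ex:vol} indicates, identifications made in one bag can merge links made in others, so we cannot simply multiply the volumes of the $g_v$. We will instead compute $\vol(F_T)$ by passing a bounded amount of information along the tree.

\paragraph{Multiplying conditions.}
Let $S=(S_v)_v$ be a family of patterns, with $S_v$ on $U_v$. Define $\gen(S)$ as the set of patterns $Q$ on $V$ such that
\begin{enumerate}
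\item[(i)] $S_v\le Q|U_v$ for all $v$;
\item[(ii)] the equivalence of $Q$ is generated by those of the $S_v$;
\item[(iii)] every link of $Q$ is the image of a link of some $S_v$.
\end{enumerate}

\begin{lemma}\label{lem:product}
For every pattern $P$ on $V$ we have $\prod_v[\,S_v\le P|U_v\,]=\sum_{Q\in\gen(S)}[\,Q\le P\,]$.
\end{lemma}
\begin{proof}
If some $Q\in\gen(S)$ is below $P$, then the left side is $1$ by (i). Conversely, suppose that the left side is $1$. We show that exactly one $Q\in\gen(S)$ is below $P$.

Conditions (i)--(iii) determine the blocks and links of $Q$. There is a natural map $h$ from these blocks to the blocks of $P$. It sends links to links; in particular no link is a loop, and $h$ is injective on cliques. The requirement $Q\le P$ now determines the facts: a tuple is a fact of $Q$ exactly when it lies in a clique and its image under $h$ is a fact of $P$. This structure belongs to $\K$ by (F3), so we have defined a pattern $Q\le P$.

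It remains to check (i). A clique of $S_v$ maps onto a clique of $Q$. Both $h$ and the composite map into $P$ are isomorphisms on these cliques, and hence so is the map into $Q$.
\end{proof}

Expand each $g_v$ by \eqref{eq:mobius} and apply Lemma~\ref{lem:product}. Uniqueness of the expansion gives
\begin{equation}\label{eq:coefficients}
c_{F_T}(Q)=\sum_{S\,:\ Q\in\gen(S)}\ \prod_vc_{g_v}(S_v).
\end{equation}

\paragraph{Tree-like patterns.}
Call a pattern $Q$ on $V$ \emph{tree-like} if its equivalence is generated by its restrictions to the bags, and each of its links is a link of some $Q|U_v$. All members of $\gen(S)$ are tree-like. In a tree-like pattern:
\begin{equation}\label{eq:separator}
\text{a block that meets a bag in the subtree of $v$ and a bag outside it also meets $I_v$.}
\end{equation}
Consequently, the nodes whose bags meet a given block form a connected set.

A family $(Q_v)_v$ of patterns on the bags is \emph{coherent} if $Q_v|I_v=Q_u|I_v$ whenever $u$ is the parent of $v$.

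\begin{lemma}\label{lem:glue}
The map $Q\mapsto(Q|U_v)_v$ is a bijection from tree-like patterns to coherent families $(Q_v)_v$, and
\[
\sz Q=\prod_v\frac{\sz{Q_v}}{\sz{Q_v|I_v}} .
\]
\end{lemma}
\begin{proof}
Given a coherent family, add the bags one at a time, parents first. To add $U_v$, take the union of the current pattern and $Q_v$, identified along their common restriction to $I_v$. By free amalgamation this is a pattern, and it restricts to both parts. Its size is the previous size times $\sz{Q_v}/\sz{Q_v|I_v}$, and each of its cliques lies in one of the two parts. We end with a tree-like pattern $Q$ that has the prescribed restrictions and size, and in which every clique is a clique of some $Q_v$.

Any tree-like pattern with the same restrictions has the same blocks and links as $Q$. Its facts lie in cliques, so they are determined by the $Q_v$ as well.
\end{proof}

\paragraph{A local test.}
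Let $Q$ be tree-like, put $Q_v=Q|U_v$, and suppose that $S_v\le Q_v$ for all $v$. Going from the leaves up, we record which identifications and links have been supplied by $S$ so far.
\begin{itemize}
\item $J_v$ is the equivalence on $U_v$ generated by that of $S_v$ and by the $E_u$ for the children $u$ of $v$. Its restriction to $I_v$ is $E_v$.
\item $K_v$ is the set of links of $Q_v$ consisting of the images of the links of $S_v$ and the members of $H_u$ for the children $u$ of $v$. Those that are links of $Q_v|I_v$ form $H_v$.
\end{itemize}
We say that $v$ \emph{passes} if
\begin{enumerate}
\item[(a)] the equivalence of $Q_v$ is generated by $J_v$ and the equivalence of $Q_v|I_v$, and
\item[(b)] every link of $Q_v$ belongs to $K_v$ or is a link of $Q_v|I_v$.
\end{enumerate}

\begin{lemma}\label{lem:test}
$Q\in\gen(S)$ if and only if every node passes.
\end{lemma}
\begin{proof}
Let $\approx$ be the equivalence generated by those of all the $S_u$. A chain of identifications can enter or leave the subtree of a node $v$ only through $I_v$. This has two consequences. First, by induction, $J_v$ is the restriction to $U_v$ of the equivalence generated by the $S_u$ in the subtree of $v$. Second, the restriction of $\approx$ to $U_v$ is generated by $J_v$ and the restriction of $\approx$ to $I_v$.

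Since $I_v$ is empty at the root, induction from the root down shows that (a) holds everywhere if and only if $Q$ and $\approx$ agree on every bag. Both equivalences are generated by their restrictions to bags, so this is condition (ii).

By \eqref{eq:separator} and induction, $K_v$ is the set of links of $Q_v$ that are images of a link of some $S_u$ in the subtree of $v$. Fix a link $e$ of $Q$. The nodes whose bags meet both ends of $e$ form a nonempty connected set. Its top node $v$ is the only node at which $e$ is a link of $Q_v$ but not of $Q_v|I_v$, and every $S_u$ that could supply $e$ lies in the subtree of $v$. So (b) holds everywhere if and only if (iii) holds.
\end{proof}

Call $(T,(S_v),(Q_v))$ an \emph{annotated skeleton} if $(Q_v)$ is coherent, $S_v\le Q_v$ for all $v$, and every node passes. Its \emph{coefficient} is $\prod_vc_{g_v}(S_v)$. Combining \eqref{eq:skeletons}, \eqref{eq:coefficients} and Lemmas~\ref{lem:glue} and~\ref{lem:test}, we obtain
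\begin{equation}\label{eq:annotated}
\Phi_L=\sum_{\text{annotated skeletons}}z^{|T|}\prod_v c_{g_v}(S_v)\,\frac{\sz{Q_v}}{\sz{Q_v|I_v}} .
\end{equation}

\paragraph{The equations.}
A \emph{proper quadratic system} has the form
\begin{equation}\label{eq:system}
Y_i=z\,a_i+\sum_{j,k}b_{ijk}\,Y_jY_k\qquad(1\le i\le m),\qquad a_i,b_{ijk}\in\Z[t,y].
\end{equation}
It has a unique solution in $z\,\Z[t,y][[z]]$, whose components are algebraic over $\Q(t,y,z)$ \cite{SS}.

\begin{proof}[Proof of Theorem~\ref{thm:series}, point 2]
Convert the automaton to a grammar by Lemma~\ref{lem:grammar}. Introduce an unknown $Y_{X,R,E,H}$ for each nonterminal name $X$, pattern $R$ on its set $I$ of registers, equivalence $E$ on $I$, and set $H$ of links of $R$. Its equation is
\[
Y_{X,R,E,H}=z\sum c_g(S)\frac{\sz Q}{\sz R}\;+\;\sum c_g(S)\frac{\sz Q}{\sz R}\;Y_{X_1,Q|I_1,E_1,H_1}\,Y_{X_2,Q|I_2,E_2,H_2}.
\]
The first sum ranges over letter names. The second ranges over pairs of nonterminal names $X_1,X_2$, with registers $I_1,I_2$, and over the data $E_1,H_1,E_2,H_2$. In each case $g$ is the indicator of the productions with these names. Both sums also range over the patterns $S\le Q$ on the corresponding bag such that $Q|I=R$, the node passes, and the bottom-up rules produce $E$ and $H$. Each quotient $\sz Q/\sz R$ is a monomial with nonnegative exponents, so the system has the form \eqref{eq:system}.

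By induction on the number of leaves, $Y_{X,R,E,H}$ is the sum \eqref{eq:annotated} taken over annotated subtrees whose root $v$ has the name $X$ and satisfies $(Q_v|I_v,E_v,H_v)=(R,E,H)$. The start symbol has no registers, so it has a single unknown. This unknown equals $\Phi_L-[\varepsilon\in L]$.
\end{proof}

\section{Decidability and complexity of the inclusion problem}\label{sec:complexity}

\begin{lemma}\label{lem:size}
The system of Theorem~\ref{thm:series} can be computed from an automaton $A$ in time $\mathrm{poly}(|A|)\cdot2^{\mathrm{poly}(d)}$.
\end{lemma}
\begin{proof}
A bag has $O(d)$ variables and the signature is fixed, so there are $n=2^{\mathrm{poly}(d)}$ patterns on it. The integers $c_g(S)$ are found by solving the triangular system \eqref{eq:mobius}, and have absolute value at most $2^n$. All other indices and tests range over $2^{\mathrm{poly}(d)}$ possibilities for each choice of names.
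\end{proof}

\begin{lemma}\label{lem:zeroness}
Given a system \eqref{eq:system}, with coefficients in binary and exponents in unary, one can decide in polynomial space whether $Y_1=Y_2$.
\end{lemma}
\begin{proof}
Let $M\ge1$ bound the sum of the absolute values of all integer coefficients. Consider complex parameters and values with
\begin{equation}\label{eq:box}
|t|\le 1,\qquad|y|\le1,\qquad|z|\le\frac1{8M^2},\qquad\max_i|Y_i|\le\frac1{4M}.
\end{equation}
For fixed $t,y,z$, the right side of \eqref{eq:system} maps the region for $Y$ into itself, with Lipschitz constant at most $1/2$ in the maximum norm. So it has a unique fixed point there, which is real when the parameters are real.

The iterates from $0$ converge to this fixed point uniformly in the parameters. They also converge $z$-adically to the formal solution. Hence the formal solution is the Taylor series of the fixed point. A nonzero analytic function cannot vanish on a real box with nonempty interior. Therefore the series $Y_1$ and $Y_2$ differ if and only if \eqref{eq:system} and \eqref{eq:box} have a real solution with $Y_1\ne Y_2$. This is an existential sentence over the reals, and such sentences are decidable in polynomial space \cite{Can}.
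\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Construct $C,C'$ by Lemma~\ref{lem:reduction}. By point 1 of Theorem~\ref{thm:series}, $L(A)\subseteq L(B)$ holds if and only if $\Phi_{L(C)}=\Phi_{L(C')}$. Compare the constant terms directly, and the remaining terms by applying Lemma~\ref{lem:zeroness} to the disjoint union of the two systems. By Lemma~\ref{lem:size} this takes exponential space, and polynomial space for fixed $d$. Universality is the case where $A$ accepts all words. Equivalence with an unambiguous register automaton amounts to two inclusions.
\end{proof}

\section{Reduction of the equivalence problem}\label{sec:equiv}

To compare languages that are not nested, we keep the individual coefficients $c_g(Q)$ and spell out each pattern $Q$ as a word over a finite alphabet. The spelling must not depend on the derivation tree.

By Lemma~\ref{lem:grammar}, it suffices to compare two unambiguous grammars. We may assume that every letter carries exactly one atom, by spelling out longer tuples and padding empty ones with an arbitrary atom. Then $W$ is the set of positions of the word.

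Let $f$ be the difference of the indicators of the two languages. For a sequence $\bar\sigma$ of letter names and a pattern $Q_0$ on its positions, let $c(\bar\sigma,Q_0)$ be the corresponding coefficient of $f$ in \eqref{eq:mobius}. Then $f=0$ if and only if $c=0$.

Say that an annotated skeleton \emph{yields} $(\bar\sigma,Q_0)$ if its letter names are $\bar\sigma$ and its tree-like pattern $Q$ is covered and satisfies $Q|W=Q_0$. By Lemma~\ref{lem:hidden} and \eqref{eq:coefficients}, $c(\bar\sigma,Q_0)$ is the sum of the coefficients of the annotated skeletons that yield $(\bar\sigma,Q_0)$, with those of the second grammar negated. Let $k$ bound the size of the bags.

An \emph{arc} is a pair $i<j$ of positions. Arcs $(i,j)$ and $(i',j')$ \emph{cross} if $i<i'<j<j'$ or $i'<i<j'<j$. We use the theorem of Gy\'arf\'as \cite{Gya}, sharpened by Davies \cite{Dav}: a set of arcs with no $r+1$ pairwise crossing members can be partitioned into $O(r\log r)$ non-crossing sets, with an explicit constant. Let $p$ be this bound for $r=2k$.

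\begin{lemma}\label{lem:marks}
A non-crossing set of arcs is determined by six sets of positions that are first-order definable from it and the order on positions.
\end{lemma}
\begin{proof}
Each arc is the longest one with its left end or the longest one with its right end, since otherwise two longer arcs would cross. Put the arcs of the first type in one family and the remaining arcs in another.

In the first family each position is the left end of at most one arc. Mark the left ends, the right ends, and the leftmost partner of each right end. To recover the arcs, scan from left to right with a stack. At a right end, pop its partners, down to the topmost position marked as leftmost; they are on top because arcs do not cross. Then push the current position if it is a left end. The second family is symmetric.
\end{proof}

Represent each block of $Q_0$ by its first position. A \emph{code} of $(\bar\sigma,Q_0)$ is any word obtained as follows.
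\begin{enumerate}
\item Choose an acyclic orientation of the links with all out-degrees less than $k$.
\item Form three kinds of arcs: those joining consecutive positions of a block, and those joining the representatives of linked blocks, separated by direction. Partition the arcs of each kind into $p$ non-crossing sets.
\item Label each position with its letter name and its marks for these $3p$ sets. Label each representative also with the structure induced on its block and the out-neighbours of that block, listed in the order of their representatives.
\end{enumerate}
Codes are words over a finite alphabet. A word is a code of at most one pair $(\bar\sigma,Q_0)$. Indeed, the marks determine the blocks and the oriented links. The labels then determine the facts, because every clique has a member of which all the others are out-neighbours.

\begin{lemma}\label{lem:code}
Every pair yielded by an annotated skeleton has a code.
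\end{lemma}
\begin{proof}
Each block has a top node among those whose bags it meets. List the blocks by increasing depth of their top nodes, and orient links towards earlier blocks. An out-neighbour of a block meets the bag at that block's top node. So the out-degrees are less than $k$.

Now take $m\geq 1$ pairwise crossing arcs of one kind. Their $2m$ ends are distinct, and the interval spanned by any one of the arcs contains $m+1$ of them. Descend from the root, always to a child with the most ends below it, until at most $m$ ends remain. At this node $v$ more than $m/2$ ends remain, and no arc has both its ends below $v$.

So more than $m/2$ of the arcs have exactly one end below $v$. By \eqref{eq:separator}, each of them has an end whose block meets $I_v$. Different arcs give different blocks: arcs within one block do not cross, and crossing link arcs have distinct representatives as ends. Hence $m\le2k$, and the required partition exists.
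\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
Let $F(u)=c(\bar\sigma,Q_0)$ if $u$ is a code of $(\bar\sigma,Q_0)$, and let $F(u)=0$ if $u$ is not a code. By Lemma~\ref{lem:code}, $F=0$ if and only if $c=0$.

Annotated skeletons are trees over a finite set of labels. Label their leaves additionally with the letters of a word $u$. The statement ``this is an annotated skeleton and $u$ is a code of the pair it yields'' is expressible in monadic second-order logic. Indeed, blocks are given by a transitive closure, links and facts are read from the bags, and the order on positions is the order on leaves. The choices in steps 1 and 2 can be quantified monadically, by storing the choices for a link at the top node where it occurs, and those for an arc within a block at its left end.

So a deterministic bottom-up tree automaton checks the statement \cite{TW}. Take its states as nonterminals and its transitions as productions, with the weight $c_{g_v}(S_v)$ at a node $v$. Doing this for both grammars and subtracting gives an integer-weighted context-free grammar for $F$. Finally, record the sign of a derivation in the nonterminals and replace weights by repeated productions. This writes $F$ as the difference of the multiplicity functions of two ordinary grammars.
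\end{proof}

\section{Further remarks and conclusions}\label{sec:conclusions}

Free amalgamation is not the limit of the method. Call a homogeneous structure over a finite signature \emph{stratified} if it satisfies (F2) and its relation symbols can be given levels so that its finite substructures are axiomatised by finitely many universal sentences of these forms:
\begin{itemize}
\item a conjunction of facts is forbidden;
\item a conjunction of facts, possibly empty, implies a fact of higher level than all of them;
\item a fact implies the same fact with its arguments permuted.
\end{itemize}
The generic metric space with distances in $\{0,\dots,D\}$ is an example, with the relation $\mathrm{dist}(x,x')\le i$ at level $i$ for $1\le i<D$. For $D\ge3$ the triangle inequality forces new facts in amalgams.

\begin{theorem}\label{thm:stratified}
The problems of Theorem~\ref{thm:main} are decidable over every stratified domain.
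\end{theorem}

The proof is in Appendix~\ref{app:stratified}.

Three questions are not settled here. First, the method does not cover all homogeneous domains. In $(\Q,<)$ or the generic partial order, sliding the end of a constraint along a chain makes it strictly stronger without changing the number of blocks or links, so \eqref{eq:strict} has no evident analogue. Second, Theorem~\ref{thm:equiv} is only a reduction, and we have not solved the finite-alphabet problem to which it leads. Third, the inclusion problem contains emptiness of register pushdown automata, which is \textsf{EXPTIME}-hard \cite{MRT}, and this leaves a gap to our upper bound. By Lemma~\ref{lem:size}, a polynomial-time test for equality of algebraic series given by proper systems would close it.

\appendix
\section{Proofs for Sec.~\ref{sec:automata}}\label{app:automata}

\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
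Take as the new alphabet the register set of all potential transitions of $A$. Let $C$ read a letter and perform it, provided that it is an enabled transition of $A$. Then $C$ is unambiguous and accepts exactly the accepting runs of $A$. Let $h$ be the morphism that sends a transition to the letter it reads, or to $\varepsilon$. We have $L(A)=h(L(C))$.

Next we build an automaton $B^h$ for $h^{-1}(L(B))$. Wherever $B$ reads a letter $\omega$, it may read any preimage of $\omega$. If $A$ has no stack, then $h$ erases nothing and we are done. Otherwise $B$ has no stack and no $\varepsilon$-transitions, and we add a loop on each state for every erased letter. In both cases the accepting runs of $B^h$ on a word $x$ correspond to those of $B$ on $h(x)$, so $B^h$ is unambiguous.

At most one of $C,B^h$ has a stack. Their product $C'$ is therefore an unambiguous register pushdown automaton; a new bottom stack symbol allows it to test the final state of the other component. Finally, $L(C')=L(C)\cap h^{-1}(L(B))$, which equals $L(C)$ exactly when $L(A)\subseteq L(B)$.
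\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:grammar}]
Use nonterminals $[p,\gamma,q]\in \mathsf Q\times\Gamma\times \mathsf Q$. Transitions from $(p,\gamma)$ that read $\omega\in\Omega\cup\{\varepsilon\}$, enter $p'$ and push zero, one or two symbols give, respectively, the productions
\[
[p,\gamma,p']\to\omega,\qquad[p,\gamma,q]\to\omega\,[p',\gamma_1,q],\qquad[p,\gamma,q]\to\omega\,[p',\gamma_1,r]\,[r,\gamma_2,q],
\]
for all states $q,r$. The start symbol rewrites to $[q_0,\gamma_0,q]$ for all $q$, where $q_0$ and $\gamma_0$ are initial. Derivation trees are in bijection with accepting runs.

Now apply the usual steps towards Chomsky normal form. Introduce nonterminals for letters and for pairs of nonterminals, remove $\varepsilon$-productions, and remove unit productions. Each step is equivariant, and only $O(d)$ registers are needed. After each step, a derivation in the new grammar can be expanded to one in the old grammar with the same yield, and recovered from that expansion. So unambiguity is preserved.

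The set of nullable nonterminals and the transitive closure of the unit productions are least fixed points of equivariant monotone operators on tuples of $O(d)$ atoms. They are computed by saturation on orbits. By (F1), the orbits can be enumerated, and projecting an orbit means restricting it. There are $\mathrm{poly}(|A|)\cdot2^{\mathrm{poly}(d)}$ orbits to consider. The empty word is accepted exactly when the start symbol is nullable.
\end{proof}

\section{Proof of Theorem~\ref{thm:stratified}}\label{app:stratified}

We now take patterns to be orbits $(\sim,B)$, without links. Put $P\le P'$ if ${\sim}\subseteq{\sim'}$ and the map on blocks preserves facts. A fact of level $j$ is \emph{primitive} in $P$ if the axioms do not derive it from the facts of $P$ of lower level. Let $e_j(P)$ be the number of primitive facts of level $j$, and put
\[
\sz P=t^{\text{number of blocks}}\prod_jy_j^{e_j(P)}.
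\]
Prefer more blocks, then smaller $e_1$, then smaller $e_2$, and so on.

If $P<P'$, then the size of $P$ is strictly preferred. This is clear when their blocks differ. Otherwise, let $j$ be the least level at which their facts differ. Then $e_i(P)=e_i(P')$ for $i<j$. The derivable facts of level $j$ are the same in both patterns, so $e_j(P)<e_j(P')$. This replaces \eqref{eq:strict}. Lemmas~\ref{lem:positive} and~\ref{lem:hidden}, point 1 of Theorem~\ref{thm:series}, Lemmas~\ref{lem:reduction} and~\ref{lem:grammar}, and equation \eqref{eq:skeletons} now hold with the same proofs.

Given a family $S=(S_v)$ on the bags of a skeleton, form the generated equivalence, take the images of all facts of the $S_v$, and close under the axioms. If a forbidden conjunction appears, then no pattern $P$ satisfies $S_v\le P|U_v$ for all $v$. Otherwise we obtain a pattern $Q(S)$, and these inequalities hold exactly when $Q(S)\le P$. Hence
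\[
\vol(F_T)=\sum_{S\,:\ Q(S)\text{ exists}}\sz{Q(S)}\prod_vc_{g_v}(S_v).
\]

On the tree labelled by $T$ and $S$, the generated equivalence is definable in monadic second-order logic. So are the facts of $Q(S)$ and the primitive ones among them, by induction on the level. Every primitive fact is a permutation of the image of a fact of some $S_v$, so it occurs in a bag.

Mark the first occurrence in a bag of each block and of each primitive fact, using the preorder on nodes and a fixed order within bags. The correctly marked trees for which $Q(S)$ exists form a definable set, so a deterministic bottom-up automaton recognises them \cite{TW}. Give a node $v$ the weight $c_{g_v}(S_v)$, multiplied by $t$ for each marked block, by $y_j$ for each marked fact of level $j$, and by $z$ if it is a leaf. With one unknown per state we obtain a proper quadratic system, and $\Phi_L$ is the sum of the unknowns of the accepting states. Lemma~\ref{lem:zeroness} applies unchanged to several variables $y_j$ and to sums of unknowns. We conclude as in the proof of Theorem~\ref{thm:main}. \qed

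\end{document}
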